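\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Fully Distributed Consensus of Linear Multi-agent Systems with Directed Graphs Requires Persistent Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive protocols reach consensus on every directed graph with a spanning tree, but they rely on integrated gains that never decrease and that drift under noise. This note asks whether such a mechanism can be avoided. A protocol is called leaky if its internal state is ultimately bounded under constant measurements. We treat a class of leaky protocols that contains all static nonlinear and discontinuous laws, all stable dynamic compensators, and all adaptive-gain laws with leakage. For single-input agents without undamped oscillatory modes, some protocol of this class stabilizes consensus on every such graph if and only if a static linear protocol does, that is, if and only if the agent is neutrally stable. For double integrators even convergence is impossible: every protocol of the class that works for one follower sustains periodic waves of any prescribed amplitude on suitable directed graphs. Consequently, no sign-symmetric adaptive-gain protocol for double integrators combines exact fully distributed consensus with freedom from gain drift.
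\end{abstract}

\begin{IEEEkeywords}
Multi-agent system, consensus, adaptive control, fundamental limitations, topological degree.
\end{IEEEkeywords}

\section{Introduction}

A consensus protocol is fully distributed if it is designed from the agent model alone and works on every graph that has a directed spanning tree. The classical static designs for general linear agents lack this property, because their coupling gain has to be matched to the Laplacian spectrum \cite{li2010,tuna2009}. Li, Wen, Duan and Ren \cite{li2015} removed this dependence by letting each agent obtain its gain as the integral of a quadratic form of its own consensus error.

The integrator has a price. The gain keeps the record of every past error, and under persistent noise it grows without bound. The usual repairs add a leakage term \cite{liduan2014,lv2015} or a dead zone \cite{stoorvogel2026}, and they guarantee only a residual error. It is therefore natural to ask whether the integrator is needed at all. There are serious candidates for replacing it. Finite-time and sliding-mode laws have unbounded gain near consensus, superlinear laws have unbounded gain far from it, and a leaky adaptive law can hold a large gain for a long time.

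The negative results known to us concern linear protocols. Tuna \cite{tuna2009} showed that a static linear gain cannot in general be chosen independently of the graph when the agents are not neutrally stable. Tegling, Bamieh and Sandberg \cite{tegling2023} proved that fixed linear gains lose stability in growing networks of integrators of order three or more, and in growing directed rings of double integrators. Necessary conditions for linear dynamic protocols are given in \cite{liu2024}. These results rest on eigenvalue computations, and the necessary conditions for exponential synchronization of nonlinear systems in \cite{andrieu2018} are also infinitesimal. Such arguments say nothing about nonsmooth laws. Nor do they exclude smooth laws such as the cubic one in Section VI, which is locally stable on every graph.

In this note we prove a converse to the theorem of \cite{li2015} that holds for nonlinear, discontinuous and dynamic protocols. Theorem 1 treats single-input agents with no nonzero imaginary eigenvalue. It shows that the leaky protocols specified in Section III stabilize consensus on all graphs for exactly those agents for which a static linear gain already does. For every other stabilizable agent of this kind, including each integrator chain of order two or more, the protocol needs a state that winds up or never forgets. One such state is enough by \cite{li2015}. Theorem 2 shows that for agents with a double pole at the origin even plain convergence fails, and Corollary 1 concludes that gain drift is unavoidable.

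The main difficulty is the double integrator, for which a linear law works on all undirected graphs. An obstruction must be built from the asymmetry of the graph, against a protocol about which almost nothing is known. Our key observation is that a suitable circulant graph, acting on travelling waves, moves one integrator pole of the agent to an arbitrary real position. The graph thus supplies a tunable negative damping, and a degree argument shows that it can always be tuned to cancel the damping of the protocol.

Section II collects the tools, and Section III formulates the problem. The classification is proved in Section IV. Section V treats plain convergence and gain drift. Section VI gives examples, and Section VII concludes.

\section{Mathematical Preliminaries}

The Euclidean norm is $|\cdot|$. On the circle $\T=\R/2\pi\mathbf{Z}$, the mean of $f$ is $\bar f$, the $L^p$ norm is $\|f\|_p$, and $\partial$ or a prime denotes differentiation. Derivatives of a function with Lipschitz lower derivatives vanish almost everywhere on its zero set, a fact we use several times.

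A graph has nodes $0,\dots,N$ and weights $a_{ij}\ge0$, $a_{ii}=0$, where $a_{ij}>0$ means that node $i$ receives information from node $j$. It is \emph{admissible} if node $0$ receives no information and has a directed path to every other node. The \emph{in-degree} of node $i$ is $\sum_ja_{ij}$. The matrix $\mathcal L_1$ is the Laplacian with the row and column of node $0$ deleted. For an admissible graph its eigenvalues have positive real parts \cite{li2015}.

A set-valued map $F$ is \emph{regular} if it is upper semicontinuous with nonempty compact convex values. We write $F_\eta(x)$ for the set of points within distance $\eta$ of the convex hull of $\bigcup_{|x'-x|\le\eta}F(x')$. A partition of unity gives a continuous selection of $F_\eta$ for each $\eta>0$.

\begin{lemma}[\cite{aubin1984,goebel2012}]\label{lem:incl}
Let $F$ be regular.

(a) Suppose that $x_j\to x$ uniformly on $[0,T]$, that $f_j\to f$ weakly$^*$ in $L^\infty$, and that $f_j\in F_{\eta_j}(x_j)$ a.e.\ on $[\eta_j,T]$, where $\eta_j\to0$. Then $f\in F(x)$ a.e.

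(b) If all maximal solutions of $\dot x\in F(x)$ from a compact connected set exist on $[0,T]$, they form a compact connected subset of $C([0,T])$.

(c) If a compact set is Lyapunov stable and attracts all solutions, the attraction is uniform over compact sets of initial states.
\end{lemma}

\begin{lemma}\label{lem:deg}
Let $F$ be regular. If every maximal solution of $\dot x\in F(x)$ exists for all $t\ge0$ and enters a fixed bounded open set, then $-F$ has degree one on all large balls.
\end{lemma}

\begin{IEEEproof}
By \cite{subbaraman2016} there is a smooth radially unbounded $V$ with $\nabla V\cdot F\le-1$ outside the set. Hence $-F$ is homotopic to $\nabla V$ on large spheres, and a coercive gradient has degree one \cite{amann1982}.
\end{IEEEproof}

We also use the Leray--Schauder index of compact maps on closed convex subsets of Banach spaces \cite{granas2003}.

\section{Problem Statement and Motivations}

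The agents are
\begin{equation}\label{agent}
\dot x_i=Ax_i+Bu_i,\qquad x_i\in\R^n,\quad u_i\in\R,\quad i=0,\dots,N,
\end{equation}
where $(A,B)$ is stabilizable and agent $0$ is a leader with $u_0=0$. Follower $i$ measures $\xi_i=\sum_{j=0}^Na_{ij}(x_i-x_j)$, which satisfies
\begin{equation}\label{err}
\dot\xi_i=A\xi_i+B(\mathcal L_1u)_i,\qquad u=[u_1,\dots,u_N]^T.
\end{equation}
On an admissible graph, $x_i-x_0\to0$ for all $i$ if and only if $\xi_i\to0$ for all $i$.

\begin{lemma}[\cite{li2015}]\label{lem:source}
Let $Q>0$ solve $A^TQ+QA+I-QBB^TQ=0$, and put $K=-B^TQ$. On every admissible graph, the protocol
\begin{equation}\label{source}
u_i=c_i(1+\xi_i^TQ\xi_i)^3K\xi_i,\qquad \dot c_i=(K\xi_i)^2,\qquad c_i(0)\ge1,
\end{equation}
gives $\xi_i\to0$, and each $c_i$ converges.
\end{lemma}

To ask what can replace \eqref{source}, consider the general protocol
\begin{equation}\label{prot}
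\dot z_i=g(z_i,\xi_i),\qquad u_i\in H(z_i,\xi_i),\qquad z_i\in\R^q,
\end{equation}
where $g$ is continuous, $H$ is regular, and $q=0$ is allowed. The inclusion covers discontinuous feedback in the sense of Filippov. The \emph{frozen system} is $\dot z=g(z,\xi)$ with $\xi$ constant. Let $Z(\xi)$ be the union of its orbits that are defined and bounded for all $t\in\R$.

\begin{definition}\label{def:leaky}
The protocol is \emph{leaky} if for every $R$ there is an $R_0$ such that, whenever $|\xi|\le R$, every maximal solution of the frozen system exists for all $t\ge0$ and satisfies $\limsup_{t\to\infty}|z(t)|\le R_0$. It is \emph{standard} if at least one of the following holds:

(S1) for every $\xi$, the set $Z(\xi)$ consists of equilibria of the frozen system;

(S2) whether $0\in H(z,\xi)$ does not depend on $z$.
\end{definition}

Static laws are standard and leaky. So are compensators that have, for each constant input, a globally asymptotically stable equilibrium depending continuously on that input. Condition (S2) holds for every law $u_i=\kappa(z_i,\xi_i)\phi(\xi_i)$ with a positive gain $\kappa$, whatever its update rule. With $c_i$ replaced by $\max\{c_i,1\}$, protocol \eqref{source} is standard but not leaky. It becomes leaky when a term $-\sigma(c_i-1)$, $\sigma>0$, is added to $\dot c_i$.

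\begin{definition}
The protocol \emph{reaches consensus} on a graph if every maximal solution of \eqref{err}, \eqref{prot} exists for all $t\ge0$, with all $z_i$ bounded and all $\xi_i\to0$. A leaky protocol \emph{stabilizes consensus} if, in addition, the set $\{\xi_i=0,\ z_i\in Z(0)\text{ for all }i\}$ is Lyapunov stable.
\end{definition}

For a leaky protocol this set is compact, by Lemma~\ref{lem:slow} below. If consensus is reached it attracts all solutions, since limits of time shifts of $z_i$ are bounded solutions of the frozen system at $\xi=0$. Our problem is to determine the agents for which a standard leaky protocol succeeds on every admissible graph.

\section{Necessity of Persistent Memory}

Let $m$ be the algebraic multiplicity of zero as an eigenvalue of $A$. The corresponding block is controllable from the single input. We may therefore choose coordinates $\xi=(p,\dot p,\dots,p^{(m-1)},w)$ in which $\dot\xi=A\xi+Bv$ reads
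\begin{equation}\label{coord}
p^{(m)}=v,\qquad \dot w=A_hw+B_hv,\qquad \det A_h\ne0.
\end{equation}
If $m\ge1$, let $e$ be the first coordinate vector, so that $Ae=0$, and define
\[
\Psi(p)=\bigcup_{z\in Z(pe)}H(z,pe).
\]
This is the set of long-run responses of the protocol to a constant offset $p$.

\subsection{Slowly Varying Measurements}

\begin{lemma}\label{lem:slow}
Let the protocol be leaky and let $R>0$. There are a closed ball $\mathcal D$ centered at the origin, containing $Z(\xi)$ for all $|\xi|\le R$, and a number $U$ with the following property. For every $\eta>0$ there are $\delta\in(0,1]$ and $T>0$ such that, if
\begin{equation}\label{slow}
|\xi|\le R,\qquad |\dot\xi|\le\delta,\qquad |\dot z-g(z,\xi)|\le\delta
\end{equation}
on $[0,t_1]$ and $z(0)\in\mathcal D$, then on this interval

(a) $|z(t)|\le U$ and $H_\delta(z(t),\xi(t))\subset[-U,U]$;

(b) for $t\ge T$ we have $z(t)\in\mathcal D$ and, if $m\ge1$, also $H_\delta(z(t),\xi(t))\subset\Psi_\eta(p)$ whenever $|\xi(t)-pe|\le\delta$.

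Moreover, each $Z(\xi)$ is nonempty, compact and connected, and $\Psi$ is regular.
\end{lemma}

\begin{IEEEproof}
Freezing $\xi$ after $t_1$, we may take $t_1=\infty$. We claim that for every $R_1$ there are $\delta,T,R_2$ such that each solution of \eqref{slow} with $|z(0)|\le R_1$ satisfies $|z|<R_0+1$ at some time in $[1,T]$, and $|z|\le R_2$ until then. Otherwise take counterexamples with $\delta=1/j$ and $T=R_2=j$. By the Arzel\`a--Ascoli theorem, a subsequence converges on compact intervals to a maximal solution of a frozen system. That solution exists for all $t\ge0$ and eventually stays in $|z|<R_0+1$, a contradiction.

Applying the claim repeatedly with $R_1=R_0+1$ shows that, for small $\delta$, solutions starting in $|z|\le R_0+1$ remain in some ball $\mathcal D$. Applying it with $R_1$ the radius of $\mathcal D$ gives (a) and the first part of (b). Applying it to frozen solutions with arbitrary $R_1$ gives $Z(\xi)\subset\mathcal D$.

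Suppose that the second part of (b) fails along sequences $\delta_j\to0$, $t_j\to\infty$, $p_j\to p$. A subsequence of the shifts $z_j(t_j+\cdot)$ converges to a bounded solution on $\R$ of the frozen system at $pe$. So $z_j(t_j)$ tends to a point of $Z(pe)$, and upper semicontinuity of $H$ gives a contradiction.

The same limiting argument shows that $Z$ has a closed graph, and that $Z(\xi)$ is the intersection over $T$ of the closures of the sets reached from $\mathcal D$ at times $t\ge T$. These sets are nested, compact, and connected by Lemma~\ref{lem:incl}(b). Hence $Z(\xi)$ is nonempty, compact and connected. It follows that $\Psi$ is upper semicontinuous and that its values are compact intervals.
\end{IEEEproof}

\begin{lemma}\label{lem:sign}
Let $m\ge1$. If a standard leaky protocol reaches consensus on some graph with one follower, then
\begin{equation}\label{nostall}
0\notin\Psi(p)\quad\text{for all }p\ne0.
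\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $0\in H(z_0,pe)$ with $z_0\in Z(pe)$. Under (S1), $(pe,z_0)$ is an equilibrium of the closed loop. Under (S2), $\xi\equiv pe$ and $u\equiv0$, together with any solution of the frozen system, solve the closed loop. In both cases $p=0$.
\end{IEEEproof}

Under \eqref{nostall}, $\Psi$ has a constant sign on each half-line $p>0$ and $p<0$. We call the protocol \emph{restoring} if $m=2k\ge2$ and $(-1)^kp\,\Psi(p)>0$ for all $p\ne0$. For $m=2$ this says that a constant offset is answered by a force toward zero. The two cases need different graphs.

\subsection{Protocols That Are Not Restoring}

\begin{proposition}\label{prop:shoot}
Suppose that $A_h$ has no imaginary eigenvalue, and that $m\ge2$ or $A_h$ has an eigenvalue with positive real part. Let the protocol be leaky. If $m\ge1$, let it satisfy \eqref{nostall} and not be restoring. Then, for all small $\varepsilon>0$, it does not stabilize consensus on the graph with one follower and $a_{10}=\varepsilon$.
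\end{proposition}

\begin{IEEEproof}
The closed loop is \eqref{coord}, \eqref{prot} with $v=\varepsilon u$. For $m\ge1$ put
\[
\mu=\varepsilon^{1/m},\qquad \tau=\mu t,\qquad y=(p,\mu^{-1}\dot p,\dots,\mu^{1-m}p^{(m-1)}),
\]
so that $y$ lists the derivatives of $p$ with respect to $\tau$ and $d^mp/d\tau^m=u$. Define $|\xi|_\varepsilon=\max\{|y|,|w|/\sqrt\varepsilon\}$. For $m=0$, omit $y$, $\mu$ and Step 1.

Apply Lemma~\ref{lem:slow} with $R=2$ and fix $z^0\in Z(0)$. Call a solution with $z(0)=z^0$ \emph{confined} as long as it has satisfied $|\xi|_\varepsilon\le1$. While it is confined and $|z|\le U+1$, both $|\dot\xi|$ and $|\xi-pe|$ are $O(\mu+\sqrt\varepsilon)$. By continuity, the lemma then applies throughout confinement when $\varepsilon$ is small. Thus $|u|\le U$, and $u\in\Psi_\eta(p)$ for $\tau\ge\eta$, where we may take $\eta\to0$ as $\varepsilon\to0$.

\emph{Step 1: an increasing function.} Consider the limit inclusion $p^{(m)}=u\in\Psi(p)$, with derivatives in $\tau$. Let $\varsigma$ be the sign of $\Psi$ on $p>0$. If $\Psi$ has the same sign on $p<0$, put $J=\varsigma p^{(m-1)}$. Otherwise put $k=\lfloor m/2\rfloor$ and
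\[
S=\sum_{j=0}^{k-1}(-1)^jp^{(j)}p^{(m-1-j)},\qquad\text{so that}\qquad S'=pu+(-1)^{k-1}p^{(k)}p^{(m-k)}.
\]
For odd $m$ let $J=\varsigma\big(S+\frac12(-1)^k(p^{(k)})^2\big)$. For even $m$ we have $\varsigma=(-1)^{k-1}$, since the protocol is not restoring, and we let $J=\varsigma S$. In these three cases, almost everywhere,
\[
J'=|u|,\qquad J'=|pu|,\qquad J'=|pu|+(p^{(k)})^2,
\]
respectively. So $J$ is nondecreasing, and it increases strictly over any interval on which $y\not\equiv0$. If $m\ge2$, then $J(y)$ takes positive values arbitrarily near $y=0$.

Let $h=1/(2+2U)$. During confinement, $y$ moves by at most $1/2$ in a $\tau$-interval of length $h$. The Arzel\`a--Ascoli theorem and Lemma~\ref{lem:incl}(a) give the following. For each $\varrho\in(0,1]$ there is a $c(\varrho)>0$ such that, for all small $\varepsilon$ and during confinement:

(I) $J$ increases by at least $c(\varrho)$ over any $\tau$-interval of length $h$ that begins with $|y|\ge\varrho$;

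(II) $J$ decreases by at most $\varrho$ over any $\tau$-interval of length at most $h$.

\noindent Fix $\varrho<1/2$ with $2\varrho+2\max_{|y|\le\varrho}|J(y)|<c(1)$.

\emph{Step 2: a solution that escapes.} If $A_h$ has an unstable eigenvalue, choose $\xi^0$ with $y=0$ and with $w$ in the unstable subspace, $|w|=2\sqrt\varepsilon$. Then $|\xi^0|_\varepsilon>1$. Otherwise $m\ge2$. Choose $\xi^0$ with $w=0$ and $y=y^0$, where $|y^0|\le\varrho$ and $J(y^0)>0$. Take $\varrho'>0$ with $J<J(y^0)$ on $|y|<\varrho'$. For small $\varepsilon$, (I) and induction give $J\ge J(y^0)+jc(\varrho')$ at $\tau=jh$ as long as the solution is confined. So in both cases the solutions from $(\xi^0,z^0)$ reach $|\xi|_\varepsilon>1$.

\emph{Step 3: shooting.} Suppose that the protocol stabilizes consensus. Consider all solutions from the segment $\{(s\xi^0,z^0):0\le s\le1\}$. By Lemma~\ref{lem:incl}(c), they satisfy $|\xi|_\varepsilon\le1/2$ after a common time $T_1$. The quantity $\max_{[0,T_1]}|\xi|_\varepsilon$ is zero for $s=0$, by stability, and exceeds one for $s=1$. By Lemma~\ref{lem:incl}(b), it equals one for some solution. This solution is confined forever.

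Its component $w$ is bounded, has zero stable part at $t=0$, and is driven by an input of size at most $\varepsilon U$. Since $A_h$ is hyperbolic, $|w|=O(\varepsilon)$ for all $t\ge0$. For $m=0$ this already contradicts $\max|\xi|_\varepsilon=1$.

For $m\ge1$ it follows that $|y(\tau_*)|=1$ at some $\tau_*$. Let $\tau_-$ be the last time before $\tau_*$, and $\tau_+$ the first time after it, at which $|y|\le\varrho$. Then $\tau_+>\tau_*+h$. Cut $[\tau_-,\tau_+]$ at the points $\tau_*+jh$. By (I), $J$ increases on every full piece, and by at least $c(1)$ on the piece that begins at $\tau_*$. By (II), it loses at most $\varrho$ on each of the two end pieces. So $J$ gains at least $c(1)-2\varrho$ between two points of the ball $|y|\le\varrho$. This contradicts the choice of $\varrho$.
\end{IEEEproof}

\subsection{Restoring Protocols}

Let the protocol be leaky and restoring, with $m=2k$. Let $\Theta(p)$ be the convex hull of $(-1)^k\Psi(p)\cup\{p\}$. This map is regular, and $p\,\Theta(p)>0$ for $p\ne0$. Fix $r>0$. We first study the following model problem on $\T$:
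\begin{equation}\label{model}
(-\partial^2)^{k-1}(-\partial^2+\nu\partial)P=\gamma f,\qquad f\in\Theta(P)\ \text{a.e.},\qquad \|P\|_\infty=r.
\end{equation}
The unknowns are $P\in W^{2k,\infty}(\T)$, $\gamma>0$ and $\nu\in\R$. For $k=1$ this is an oscillator with adjustable damping $-\nu$. Let $\Sigma$ be the set of solutions $(P,\gamma,\nu)$ such that $P\ge0$ on $[0,s_0]$ and $P\le0$ on $[s_0,2\pi]$ for some $s_0$.

\begin{lemma}\label{lem:compact}
The set $\Sigma$ is compact in $X=C^1(\T)\times\R^2$. For each of its elements, $P$ has exactly two zeros, both simple, and $P(0)=0<P'(0)$.
\end{lemma}

\begin{IEEEproof}
Let $U$ bound $\Theta$ on $[-r,r]$. For $0<s\le r$, let $\alpha(s)>0$ be the minimum of $|f|$ over $f\in\Theta(p)$, $s\le|p|\le r$. Constants $C$ below do not depend on the element of $\Sigma$. Write \eqref{model} as
\begin{equation}\label{model2}
(\partial-\nu)P^{(2k-1)}=(-1)^k\gamma f .
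\end{equation}
Then $\bar f=0$, and $f=0$ a.e.\ where $P=0$. So $f$ has the sign of $P$ a.e., and $P$ takes both signs.

\emph{Step 1: zeros.} Let $\mathcal C$ be the class of functions on $\T$ that are nonnegative on an arc and nonpositive on the complementary arc. If $(\partial-\nu')\phi\in\mathcal C$ for some real $\nu'$, then $e^{-\nu'\theta}\phi$ is monotone on each of the two arcs, in opposite senses. Hence $\phi\in\mathcal C$, and its zero set has at most two components. Starting from \eqref{model2}, we find that $P^{(2k-1)},\dots,P'$ lie in $\mathcal C$ and that the zero set of $P'$ has at most two components. The only critical values of $P$ are therefore its maximum and its minimum, which are nonzero. This proves the assertions about zeros.

\emph{Step 2: bounds on $\hat\gamma=\gamma/\sqrt{1+\nu^2}$.} On bounded functions of zero mean, $(\partial-\nu)^{-1}$ has norm at most $C/\sqrt{1+\nu^2}$. As $P(0)=0$, we get
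\begin{equation}\label{lip}
r\le\|P\|_{C^1}\le C\hat\gamma .
\end{equation}
So $\hat\gamma$ is bounded below. Suppose that $\hat\gamma\to\infty$ along a sequence. The first-degree trigonometric polynomial $\phi_0(\theta)=\sin\frac\theta2\,\sin\frac{s_0-\theta}2$ has the sign of $f$. Multiplying \eqref{model2} by $\phi_0$ and integrating by parts gives $\hat\gamma\int|f\phi_0|\le Cr$. Now $|\phi_0(\theta)|$ is at least $\pi^{-2}$ times the product of the distances from $\theta$ to $0$ and to $s_0$, and $|f|\ge\alpha(|P|)$ where $P\neq0$. Hence $P\to0$ in measure, and $\|P\|_1\to0$. We show that this is impossible.

Let $k\ge2$. Then $P'''\in\mathcal C$. If $s_1,s_2$ are the ends of its arcs and $\phi_1(s)=\sin\frac{s-s_1}2\,\sin\frac{s-s_2}2$, then
\[
\textstyle\int|\phi_1P'''|=\big|\int\phi_1'''P\big|\le\|P\|_1 .
\]
We have $P(\theta)-\bar P=\int\mathcal K(\theta-s)P'''(s)\,ds$ for a periodic kernel $\mathcal K$ with Lipschitz derivative. Fix $\theta$ and interpolate $\mathcal K(\theta-\cdot)$ at $s_1,s_2$ by $\ell(s)=\ell_0+\ell_1\sin(s-s_3)$, where $s_3$ is the midpoint of the shorter arc between them. The coefficients $\ell_0,\ell_1$ are bounded by an absolute constant. The difference $\mathcal K(\theta-\cdot)-\ell$ vanishes at $s_1,s_2$ and has a uniformly Lipschitz derivative, so it is bounded by $C|\phi_1|$. Therefore
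\[
|P(\theta)-\bar P|\le C\textstyle\int|\phi_1P'''|+\big|\int\ell'''P\big|\le C\|P\|_1,
\]
which contradicts $\|P\|_\infty=r$.

Let $k=1$, so that $P''=\nu P'-\gamma f$. Reversing $\theta$ if necessary, take $\nu\ge0$. From an extremum with $|P|=\zeta$ to the next zero, $|P|$ decreases and $|P|''\le-\gamma\alpha(|P|)$. So $|P|$ is concave there, and the slope at the zero has modulus at least $v_0=\sqrt{\gamma\zeta\alpha(\zeta/2)}$. From that zero to the next extremum, $|P|$ increases and $|P|''\ge-\gamma U$. So within a distance $v_0/(\gamma U)=O(\gamma^{-1/2})$ it reaches the level
\[
\lambda(\zeta)=\zeta\alpha(\zeta/2)/(2U).
\]
One extremum has height $r$, so both have height at least $\lambda(r)$. On the two arcs where $|P|$ decreases, its mean is at least $\lambda(r)/2$ by concavity. On the other two, $|P|\ge\lambda(\lambda(r))$ outside a set of measure $O(\gamma^{-1/2})$. Since $\gamma\ge\hat\gamma\to\infty$, this contradicts $\|P\|_1\to0$.

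\emph{Step 3: a bound on $\nu$.} Suppose that $|\nu|\to\infty$. By \eqref{lip}, Step 2 and Lemma~\ref{lem:incl}(a), along a subsequence $P$ converges uniformly, $\hat\gamma$ converges to a positive number, and $f$ converges weakly$^*$ to a selection of $\Theta$ along the limit of $P$. Dividing \eqref{model2} by $\sqrt{1+\nu^2}$ shows that the limits satisfy $P^{(2k-1)}=\pm\hat\gamma f$. The order is odd, so $\int Pf=0$. This is impossible, since $\|P\|_\infty=r$ and $Pf>0$ where $P\ne0$.

Thus $\nu$, $\gamma$ and $1/\gamma$ are bounded on $\Sigma$, and $P$ is bounded in $W^{2k,\infty}$. Compactness follows from Lemma~\ref{lem:incl}(a).
\end{IEEEproof}

We now write \eqref{model} in a form that a graph can realize. Let $\kappa_\nu(s)=\nu e^{-\nu s}/(1-e^{-2\pi\nu})$, with $\kappa_0=1/(2\pi)$. This is a positive probability density on $[0,2\pi]$ that depends smoothly on $\nu$. Put
\[
M_\nu f(\theta)=f(\theta)-\int_0^{2\pi}\kappa_\nu(s)f(\theta+s)\,ds .
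\]
For $l\ne0$, this operator multiplies $e^{\mathrm il\theta}$ by $l/(l+\mathrm i\nu)$. Let $G$ multiply $e^{\mathrm il\theta}$ by $l^{-2k}$ and annihilate constants. Then $GM_\nu$ inverts the differential operator in \eqref{model} on functions of zero mean. So \eqref{model}, together with $P(0)=0$, says that $(P,\gamma,\nu)$ is a fixed point of
\[
\mathcal T(P,\gamma,\nu;f)=\big(\bar P+\bar f+\gamma GM_\nu f,\ \ \gamma+r-\|P\|_\infty,\ \ \nu+P(0)\big)
\]
for some $f\in\Theta(P)$.

By Lemma~\ref{lem:compact}, $\Sigma$ has a bounded open neighborhood $\Omega\subset X$ on whose closure $\gamma$ is bounded away from zero, $\|P\|_\infty\le2r$, $P'(0)>0$, and $P$ has exactly two zeros, both simple.

\begin{lemma}\label{lem:index}
No point of $\partial\Omega$ is fixed by $\mathcal T(\cdot\,;f)$ with $f\in\Theta(P)$ a.e. The map $(P,\gamma,\nu)\mapsto\mathcal T(P,\gamma,\nu;P)$ has index $\pm1$ on $\Omega$.
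\end{lemma}

\begin{IEEEproof}
Every such fixed point in $\overline\Omega$ lies in $\Sigma\subset\Omega$, which is the first assertion.

For $f=P$, a nonzero Fourier coefficient of order $l$ requires $l^{2k-2}(l^2+\mathrm i\nu l)=\gamma$. So $\nu=0$ and $P$ is a pure harmonic. In $\overline\Omega$ this forces $P=c\sin\theta$ with $c>0$, and $\gamma=1$. Since $\|P\|_\infty=P'(0)$ for these functions, we may deform $\|P\|_\infty$ linearly into $P'(0)$ without changing the fixed points. The resulting map is smooth and compact, and its only fixed point in $\overline\Omega$ is $(r\sin\theta,1,0)$.

Let $(\tilde P,\tilde\gamma,\tilde\nu)$ be fixed by its derivative there. The first harmonic gives $\tilde\gamma-\mathrm i\tilde\nu=0$. The mean and the other harmonics then show that $\tilde P$ is a first harmonic. Finally $\tilde P(0)=\tilde P'(0)=0$, so $\tilde P=0$. The fixed point is nondegenerate, and its index is $\pm1$.
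\end{IEEEproof}

\begin{proposition}\label{prop:wave}
Suppose that the imaginary eigenvalues of $A_h$, if any, are simple. Let the protocol be leaky and restoring. For every $r>0$ there is an admissible graph on which the closed loop has a periodic solution with $\max_t|p_i(t)|=r$ for every follower. In this graph every follower receives information from the leader, and all in-degrees are less than one.
\end{proposition}

\begin{IEEEproof}
Apply Lemma~\ref{lem:slow} with $R=2r+1$, and enlarge $U$ so that $U\ge2r$.

\emph{Step 1: a finite graph.} Choose $\beta>0$ with $\kappa_\nu\ge2\beta$ for all $\nu$ that occur in $\overline\Omega$. For an integer $N$ put $\theta_j=2\pi j/N$ and
\[
b_j(\nu)=\int_{\theta_j}^{\theta_{j+1}}(\kappa_\nu(s)-\beta)\,ds>0,\qquad j=0,\dots,N-1 .
\]
These numbers sum to $1-2\pi\beta$. Define
\begin{equation}\label{MN}
M^N_\nu f=f-\sum_{j=0}^{N-1}b_jf(\cdot+\theta_j)=2\pi\beta f+\sum_{j=1}^{N-1}b_j\big(f-f(\cdot+\theta_j)\big).
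\end{equation}
The operator $G$ commutes with translations, and $Gf$ has zero mean and a Lipschitz derivative. Hence
\[
\|G(M_\nu^N-M_\nu)f\|_{C^1}\le C\|f\|_\infty/N .
\]
For $s\in[0,1]$, let $\mathcal T^N_s$ be $\mathcal T$ with $M_\nu$ replaced by $(1-s)M_\nu^N+sM_\nu$. Call $f$ an \emph{$\eta$-selection} for $P$ if $\|f\|_\infty\le U$ and $f\in\Theta_\eta(P)$ a.e.\ on $[\eta,2\pi]$.

There are $\eta\in(0,1)$ and $N$ such that no point of $\partial\Omega$ is fixed by $\mathcal T_s^N(\cdot\,;f)$ for any $s$ and any $\eta$-selection $f$. Otherwise let $\eta\to0$ and $N\to\infty$. The functions $GM_\nu f$ are bounded in $W^{2,\infty}$, so a subsequence of the fixed points converges in $X$. By Lemma~\ref{lem:incl}(a), its limit contradicts Lemma~\ref{lem:index}. Fix such $\eta$ and $N$, and let $\delta,T$ be given by Lemma~\ref{lem:slow}.

\emph{Step 2: a slow frequency.} We look for a wave of frequency $\omega$. Let $\mathrm i\omega_j$ be the imaginary eigenvalues of $A_h$. Choose $T_0$ with all $e^{\mathrm i\omega_jT_0}\ne1$. By Dirichlet's approximation theorem, we can add to $T_0$ arbitrarily large times that change these numbers as little as we please. So there are arbitrarily small $\omega$ for which all $|1-e^{2\pi\mathrm i\omega_j/\omega}|$ exceed a fixed positive number. We use only such $\omega$.

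Given $f$ with $\|f\|_\infty\le U$, and $(\gamma,\nu)$ occurring in $\overline\Omega$, put
\[
v=(-1)^k\omega^{2k}\gamma M_\nu^Nf,\qquad \hat P=\gamma GM_\nu^Nf .
\]
Let $W$ be the periodic solution of $\omega W'=A_hW+B_hv$. By variation of constants and the choice of $\omega$, we have $\|W\|_\infty\le C\omega^{-1}\|v\|_\infty\le C\omega$. The function
\[
\hat E=(0,\ \omega\hat P',\ \dots,\ \omega^{2k-1}\hat P^{(2k-1)},\ W)
\]
therefore satisfies $\|\hat E\|_\infty+\omega\|\hat E'\|_\infty\le C\omega$. Fix $\omega$ so small that this bound is at most $\delta/2$, that $\omega T\le\eta$, and that $\omega\|P'\|_\infty\le\delta/2$ and $\omega^{2k}\gamma<1$ on $\overline\Omega$. Let
\[
Y=\{E:\T\to\R^n\text{ Lipschitz},\ \|E\|_\infty+\omega\|E'\|_\infty\le\delta/2\}\times\mathcal D .
\]
This is a compact convex subset of $C(\T;\R^n)\times\R^q$.

\emph{Step 3: a fixed point.} For $\chi\in(0,\delta)$, take a locally Lipschitz $g_\chi$ with $|g_\chi-g|\le\chi$ and a continuous selection $h_\chi$ of $H_\chi$. Given $(P,\gamma,\nu)\in\overline\Omega$ and $(E,z_0)\in Y$, put $\Xi=Pe+E$. Solve $\dot z=g_\chi(z,\Xi(\omega t))$ with $z(0)=z_0$, and set
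\[
f(\theta)=(-1)^kh_\chi\big(z(\theta/\omega),\Xi(\theta)\big),\qquad 0\le\theta<2\pi .
\]
By Lemma~\ref{lem:slow}, $z$ exists on $[0,2\pi/\omega]$, $z(2\pi/\omega)\in\mathcal D$, and $f$ is an $\eta$-selection for $P$. So is $(1-s)f+sP$, because $p\in\Theta(p)$. Consider
\[
(P,\gamma,\nu,E,z_0)\mapsto\Big(\mathcal T_s^N\big(P,\gamma,\nu;(1-s)f+sP\big),\ (1-s)\hat E,\ (1-s)z(2\pi/\omega)\Big).
\]
This is a compact homotopy from $\overline\Omega\times Y$ into $X\times Y$. By Step 1 it has no fixed point on $\partial\Omega\times Y$. At $s=1$ its index is $\pm1$, by Lemma~\ref{lem:index}. Hence it has a fixed point at $s=0$.

At this point $\bar f=0$, so $\bar v=0$. Also $P-\bar P=\hat P$, $E=\hat E$ and $\|P\|_\infty=r$. It follows that $\omega\Xi'=A\Xi+Bv$, and that $z$ extends periodically.

\emph{Step 4: the network.} Take $N$ followers, with follower indices added modulo $N$. Give each the weight $2\pi\beta\omega^{2k}\gamma$ from the leader, and put
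\[
a_{i,i+j}=\omega^{2k}\gamma\,b_j(\nu),\qquad j=1,\dots,N-1 .
\]
The in-degrees are at most $\omega^{2k}\gamma<1$. Define
\[
\xi_i(t)=\Xi(\omega t+\theta_i),\qquad z_i(t)=z(t+\theta_i/\omega),\qquad u_i(t)=(-1)^kf(\omega t+\theta_i).
\]
By \eqref{MN}, $(\mathcal L_1u)_i=v(\omega t+\theta_i)$. These functions therefore solve the closed loop with $(g_\chi,h_\chi)$ in place of $(g,H)$.

Finally let $\chi\to0$. The numbers $N$ and $\omega$ are fixed, $(\gamma,\nu)$ stays in a compact subset of $(0,\infty)\times\R$, and the solutions are uniformly bounded and Lipschitz. By Lemma~\ref{lem:incl}(a), a subsequence converges to a periodic solution of \eqref{err}, \eqref{prot} on the limiting graph, with $\max_t|p_i|=r$.
\end{IEEEproof}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Suppose that $A$ has no nonzero imaginary eigenvalue. The following are equivalent for the agents \eqref{agent}.

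(a) Some standard leaky protocol stabilizes consensus on every admissible graph.

(b) Some static linear protocol $u_i=K\xi_i$ does so.

(c) $A$ has no eigenvalue with positive real part, and zero is at most a simple eigenvalue.

\noindent The equivalence also holds if only graphs in which every follower has in-degree one are considered.
\end{theorem}

\begin{IEEEproof}
Under (c), $A_h$ is Hurwitz. Take $u_i=0$ if $m=0$. If $m=1$, take $u_i=-p_i$, so that the vector of the $p_i$ obeys $\dot p=-\mathcal L_1p$. This gives (b), and (b) implies (a).

Suppose that (c) fails, and take a standard leaky protocol. If $m\ge1$ and \eqref{nostall} fails, Lemma~\ref{lem:sign} shows that consensus is not reached with one follower and $a_{10}=1$. Otherwise Proposition~\ref{prop:shoot} or Proposition~\ref{prop:wave} gives a graph on which consensus is not stabilized. So (a) fails.

In the graphs of the two propositions, all in-degrees $d_i$ are less than one. Add a copy $i'$ of each follower $i$, and connect the copies to each other and to the leader as the originals are connected. Join $i$ and $i'$ in both directions with weight $1-d_i$. Every follower now has in-degree one. Each solution of the original network gives a solution of the new one with $x_{i'}=x_i$ and $z_{i'}=z_i$, so the failure persists.
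\end{IEEEproof}

\begin{remark}
The last assertion shows that the obstruction cannot be removed by letting each agent divide $\xi_i$ by its own in-degree. The proofs of the two propositions involve only solutions that are periodic or start with $z_i\in Z(0)$, so they respect the usual restrictions such as $c_i(0)\ge1$. They use neither (S1) nor (S2). When $m=0$, Proposition~\ref{prop:shoot} and its proof hold for any number of inputs.
\end{remark}

\begin{remark}
Several tools above are classical. Proposition~\ref{prop:shoot} combines a Chetaev function with a shooting argument in the manner of Wa\.zewski \cite{wazewski1947}. Counting sign changes to control periodic solutions is familiar from cyclic feedback systems \cite{malletparet1990}. The operators $M_\nu$ and $M_\nu^N$ have the form of Zames--Falb multipliers \cite{zames1968}. Here such a multiplier is realized as a graph and used to produce an oscillation, whereas its usual role is to certify stability.
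\end{remark}

\section{Extensions to Plain Convergence and Gain Drift}

Theorem~\ref{thm:main} asks for Lyapunov stability, whereas Lemma~\ref{lem:source} asserts only convergence. For agents with a double pole at the origin, such as vehicles with actuator lag or undamped flexible modes, the stability requirement can be dropped. We use a degree obstruction of the kind introduced into feedback theory by Brockett \cite{brockett1983}.

\begin{theorem}\label{thm:double}
Suppose that zero is a double eigenvalue of $A$, that all other imaginary eigenvalues are simple, and that no eigenvalue has positive real part. Then no standard leaky protocol reaches consensus on every admissible graph. More precisely, suppose that such a protocol reaches consensus with one follower and $a_{10}=1$. Then for every $r>0$ there is an admissible graph on which it sustains a periodic solution with $\max_t|p_i(t)|=r$ for every follower.
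\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:sign} gives \eqref{nostall}. By Proposition~\ref{prop:wave}, it suffices to show that the protocol is restoring. Let $F(\xi,z)=(A\xi+BH(z,\xi),\,g(z,\xi))$ be the closed loop with one follower. All its solutions approach $\{0\}\times Z(0)$, so $-F$ has degree one on large balls by Lemma~\ref{lem:deg}.

Let $\phi(p)$ be $|p|$ times the sign of $\Psi(p)$. Deform $H$ linearly into $\phi(p)$. At a zero of the deformed field, the control vanishes, $\xi=pe$, and $g(z,pe)=0$. So $z\in Z(pe)$, and \eqref{nostall} forces $p=0$. All zeros thus stay in $\{0\}\times Z(0)$. The same is true when we next deform $g(z,\xi)$ into $g(z,0)$, and $B_h$ into zero. The field is then a product, and
\[
1=\deg\big((p,\dot p)\mapsto(-\dot p,-\phi(p))\big)\cdot\operatorname{sgn}\det(-A_h)\cdot\deg(-g(\cdot,0)).
\]
The second factor is one by the assumptions on the spectrum, and the third is one by Lemma~\ref{lem:deg}. The first factor is $0$ for $\phi=\pm|p|$, is $-1$ for $\phi=p$, and is $1$ for $\phi=-p$. Hence $p\,\Psi(p)<0$ for $p\ne0$.
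\end{IEEEproof}

Leakiness is an open-loop property. We now relate it to drift in closed loop. Call a protocol \emph{sign-symmetric} if $g(z,-\xi)=g(z,\xi)$ and $H(z,-\xi)=-H(z,\xi)$, as is the case for \eqref{source} and its leakage modifications. Consider one follower with a disturbance $d$ and measurement noise $\vartheta$:
\[
\dot\xi=A\xi+Bu+d,\qquad \dot z=g(z,\xi+\vartheta),\qquad u\in H(z,\xi+\vartheta).
\]
Call the protocol \emph{drift-free} if for every $\Delta$ there is an $R_0$ with the following property: for all measurable $d,\vartheta$ bounded by $\Delta$, every maximal solution exists for all $t\ge0$ and satisfies $\limsup|z|\le R_0$.

\begin{corollary}\label{cor:drift}
For the agents of Theorem~\ref{thm:double}, no standard sign-symmetric protocol is drift-free and also reaches consensus on every admissible graph.
\end{corollary}

\begin{IEEEproof}
It suffices to show that a drift-free sign-symmetric protocol is leaky. Let $z$ be a maximal solution of the frozen system at $\xi^0$, and take a measurable $u^0(t)\in H(z(t),\xi^0)$. Choose $s(t)=\pm1$ so that $I(t)=\int_0^tsu^0$ stays in $[-1,1]$. This is done by reversing the sign of $su^0$ whenever $|I|$ reaches one. Then
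\[
\xi=BI,\qquad u=su^0,\qquad d=-ABI,\qquad \vartheta=s\xi^0-BI,
\]
together with $z$, solve the perturbed loop. The signals $d$ and $\vartheta$ are bounded in terms of $|\xi^0|$ alone. So $z$ satisfies the bound in Definition~\ref{def:leaky}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:double} extends to double integrators in the plane or in space, for protocols that commute with the reflection fixing the first axis and reversing the others, acting linearly on $z$. This includes laws that treat the axes separately and are odd in each. Restrict $g$ to the subspace fixed by the reflection, and intersect $H$ with the first axis. The intersection is nonempty by convexity. The result is a standard leaky single-input protocol whose solutions are solutions of the original one.
\end{remark}

\begin{remark}
Some restriction on the inputs is necessary in Theorem~\ref{thm:main}. If $A$ is a nilpotent Jordan block and $B=I$, then $u_i=-\xi_i$ works on every admissible graph. The absence of communication also matters: when agents exchange controller states, linear protocols can handle Jordan blocks on the imaginary axis \cite{scardovi2009}.
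\end{remark}

\section{Examples}

Consider double integrators, with $\xi_i=(p_i,\dot p_i)$.

The linear law $u_i=-p_i-\dot p_i$ works whenever $\mathcal L_1$ is symmetric. Now take three followers on a directed cycle, with $a_{i,i+1}=1/(5\sqrt3)$ and $a_{i0}=(2-\sqrt3)/10$. Then $\mathcal L_1$ has the eigenvalue $(2-\mathrm i)/10$, and $p_i=r\cos(t/2+2\pi i/3)$ is a solution for every $r$. This is the simplest instance of Proposition~\ref{prop:wave}.

The cubic law $u_i=-p_i^3-\dot p_i$ is locally asymptotically stable on every admissible graph. Indeed, the linearization has a stable part governed by $-\mathcal L_1$, and on the center manifold $\dot p_i=-p_i^3+O(|p|^5)$. No local argument can therefore exclude it. It is restoring, however, so for every $r$ it sustains a wave of amplitude $r$ on some graph. The same holds for the sliding-mode law $u_i=-\operatorname{sgn}(p_i+\dot p_i)$ and for the finite-time laws
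\[
u_i=-k_1|p_i|^{\alpha_1}\operatorname{sgn}p_i-k_2|\dot p_i|^{\alpha_2}\operatorname{sgn}\dot p_i,
\]
whatever their positive gains and exponents.

Finally, take \eqref{source}, where $K=-[1,\ \sqrt3]$, and add a leakage term:
\[
\dot c_i=-\sigma(c_i-1)+(K\xi_i)^2 .
\]
For $\sigma=0$, Lemma~\ref{lem:source} gives consensus on every admissible graph. For $\sigma>0$,
\[
\Psi(p)=-(1+p^2/\sigma)(1+\sqrt3p^2)^3\,p ,
\]
so the protocol is restoring. However small $\sigma$ is, it sustains waves of arbitrarily large amplitude on suitable graphs, without any disturbance. In particular, no ultimate bound on its consensus error can be independent of the graph.

\section{Conclusion}

We have determined when fully distributed consensus can be stabilized without persistent memory, for single-input agents with no undamped oscillatory modes and for the standard protocols of Definition~\ref{def:leaky}. This is possible exactly for neutrally stable agents, where a static linear gain suffices. For double integrators, every standard leaky protocol fails even to converge on some graph, and a sign-symmetric adaptive gain that gives exact consensus on all graphs cannot be drift-free.

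Three cases are not settled here. The first is the classification for agents with several inputs or with general undamped modes. The second concerns leaky protocols that satisfy neither (S1) nor (S2) and violate \eqref{nostall}, for instance because they oscillate under a constant measurement. The third is the problem restricted to unweighted graphs, since our construction tunes real weights to the protocol.

\end{document}
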